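# Cascaded Sourlas Codes Reach Shannon's Bound by Zero-Temperature Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a cascade of multi-spin interactions brings the code of Sourlas to the capacity of the binary symmetric channel, with a zero-temperature quench from a random state as the only decoder. A gap $\varepsilon$ to capacity and a bit error probability $\varepsilon$ require $N\,\mathrm{poly}(1/\varepsilon)$ operations. The Hamiltonian is fixed, and all its couplings have unit strength except for a small fraction that form a ferromagnetic chain. We also prove that, near capacity, no code with equal strengths is free of metastable states far from the message.

---

An error-correcting code is judged by its rate and by the effort needed to decode it. Suppose that $N$ message bits are encoded into $M$ bits, each of which is flipped independently with probability $0<f<1/2$. Shannon [1] showed that the error probability can be made arbitrarily small when the rate $R=N/M$ is below, but not when it is above,

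$$R_c=1-H_2(f),\qquad H_2(x)=-x\log_2x-(1-x)\log_2(1-x).\tag{1}$$

Several efficient schemes now attain this bound. They include expander codes with exhaustive decoding of small blocks [2] and polar codes [3,4]. They also include Gallager codes under belief propagation, with spatial coupling [5] and, following recent work of Mergen, without it (see [6]). Spatial coupling also raises belief propagation to the optimal threshold for codes with a sparse generator matrix [7]. All these decoders either exchange soft messages or correct a whole block at once.

A much simpler decoder keeps one tentative value per bit and flips it whenever this lowers the number of violated checks. Sipser and Spielman [8] proved that this corrects a small constant fraction of errors, and Spielman [9] obtained error reduction by flipping the message bits of a sparse generator code. These guarantees are far from (1). In the standard ensembles, single-spin dynamics is trapped by metastable states [10,11], whose existence has been proved for certain expander codes [12].

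Kanter and Saad [13] improved this decoder for the code of Sourlas [14] by cascading interactions of different orders. Their simulations reached an overlap of $0.993$ with the message at $R=1/7$ and $f=0.25$, about three quarters of capacity. Here we construct a cascade for which the rate tends to $R_c$ and the overlap tends to one. To our knowledge this is the first proof that single-spin energy descent decodes Sourlas codes up to capacity.

The code sends $\mathbf t=A\mathbf s\pmod 2$, where $\mathbf s$ is the message and $A$ is a sparse $M\times N$ Boolean matrix. Write bits as signs. Row $a$ of $A$ defines a product $\chi_a(S)$ of $K_a$ Ising spins, and the corresponding received bit is a coupling $J_a=\pm1$. The receiver forms

$$\mathcal H(S)=-\sum_{a=1}^M w_aJ_a\chi_a(S).\tag{2}$$

The strengths $w_a$ are positive integers fixed in advance; in [13] they all equal one. Every spin is a message bit, and every term costs one use of the channel.

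The *stability* of spin $i$ is $\sum_{a\ni i}w_aJ_a\chi_a(S)$. Each spin is updated at the times of its own Poisson process of rate one, and flips exactly when its stability is negative. A *local minimum* is a state in which no stability is negative. We use the gauge in which the message is all $+1$. The $J_a$ are then independent with mean $g=1-2f$, and a uniformly random initial state remains uniform.

The difficulty identified in [13] is that small $K$ gives a wide basin of attraction but a poor final overlap, while large $K$ does the opposite. Our main result removes this conflict at all rates below capacity.

**Theorem 1.** *There is an absolute constant $\kappa$ with the following property. For every $f$ and all sufficiently small $\varepsilon$ there is an $N_0\le\varepsilon^{-\kappa}$ such that, for every multiple $N$ of $N_0$, some matrix $A$ and strengths $w_a$ satisfy:*

*(a) $R\ge R_c-\varepsilon$, and all row weights, column weights and strengths are at most $\varepsilon^{-\kappa}$.*

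*(b) $w_a=1$ except on at most $\varepsilon M$ rows, each of which has $K_a\le2$.*

*(c) For every message, the dynamics started from a uniformly random state has mean overlap at least $1-2\varepsilon$ with the message at all times after $\varepsilon^{-\kappa}$.*

The unequal strengths can be dispensed with if, as in [13], the Hamiltonian may depend on time.

**Corollary.** *Let the receiver multiply the couplings by a predetermined, time-dependent pattern of signs. Then (a) and (c) hold with all $w_a=1$ and from every initial state. They also hold when the spins are updated in fixed sequential sweeps.*

One might hope instead to prove such results by excluding bad local minima. For a fixed Hamiltonian with equal strengths this is impossible.

**Theorem 2.** *For every $f$ there is a $c>0$ such that the following holds for all large $N$. Let $A$ be any matrix with $R\ge R_c-c$, and let all $w_a=1$. With probability at least $c$, the Hamiltonian (2) has a local minimum that differs from the message in more than $cN$ places.*

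The construction keeps the principle of [13], that low-order interactions should prepare the system for high-order ones. A chain of two-spin bonds coarsens until one domain wall is left. As this wall advances it changes the signs of the high-order interactions, and thereby leads the other spins through the steps of a polar decoder.

Driving a computation in a symmetric network by a clock is an idea from the theory of Hopfield nets [15,16]. There the couplings are exact and free of cost, and the initial state is prepared. Here every coupling is noisy and reduces the rate, the initial state is random, and the order of updates is not controlled.

We start from Theorem 1 of Guruswami and Xia [4]. It provides an absolute constant $\mu$ and a constant $a_f$ such that, for every power of two $b\ge a_f(2/\varepsilon)^\mu$, there is a linear code of length $b$ and dimension $k\ge(R_c-\varepsilon/2)b$. This code has a deterministic polynomial-time decoder with block error probability at most $2^{-b^{0.49}}$. Let $b$ be the least such power of two that is also at least $4/\varepsilon$. Below, $b$ is assumed large in terms of $f$, and the exponents in $b^{O(1)}$ are absolute.

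**Lemma 1.** *There are a matrix $B$ with $k$ columns and at most $b$ rows, none of them zero, and a NAND circuit of size $b^{O(1)}$, such that the circuit returns $x$ from $Bx+e$ for every $x$, unless the noise $e$ lies in a fixed set of probability at most $2^{-b^{0.49}}$.*

*Proof.* Zero rows of the generator matrix carry only noise. Delete them and fix the corresponding inputs of the decoder at their best values, which does not increase the average error. Call the resulting decoder $D$, let $\pi$ be a linear left inverse of $B$, and put

$$D_z(y)=D(y+B\pi y+Bz)+\pi y+z .$$

Then $D_z(Bx+e)=x$ exactly when $D\big(e+B(\pi e+z)\big)=\pi e+z$, a condition that does not involve $x$. For uniform $z$, the vector $\pi e+z$ is uniform and independent of $e$. Some fixed $z$ therefore achieves the stated error. A polynomial-time algorithm has circuits of polynomial size. ∎

We first build a *cell*, assuming for now that the receiver can give each row a time-dependent sign $\theta_a$. A cell contains three kinds of spins.

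- There are $L$ blocks of $k$ *data spins*. Each block is encoded by $B$, giving its *data rows*. The product of all $Lk$ data spins is denoted by $P$.
- There are $q=b^{O(1)}$ *registers* $\rho_\alpha$, enough for the wires of the circuit and a constant amount of scratch space. One of them is the *port* $p$.
- There are $2b$ *keepers*.

Let $V$ be the set of data spins and registers, and give its elements distinct $b$-bit labels. Assign one keeper to each pair consisting of a position and a binary digit. The *hold product* of this pair is its keeper times all spins of $V$ whose label has that digit in that position. For any distinct $i,j\in V$, some hold product contains $j$ but not $i$.

The *working products* are the single registers, the products of two registers, and $pP$. Each hold or working product is transmitted $r$ times, and its copies form a *bundle*. With $E$ the number of bundles, we set

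$$E=2b+\frac{q(q+1)}2+1,\qquad r=2\left\lceil \frac{2^{12}E^2b}{g^2}\right\rceil,\qquad L=Er.\tag{3}$$

Thus $|V|=b^{O(1)}\le2^b$, so the labels exist. A cell has $M_c\le L(b+1)$ rows, all of unit strength.

A bundle is at *level* $\lambda$, an integer with $|\lambda|\le r/2$, when its first $r/2+\lambda$ rows have sign $+1$ and the rest have sign $-1$. It then acts as one coupling $Y(\lambda)=\sum_a\theta_aJ_a$, which has mean $2g\lambda$ and satisfies $Y(\lambda+1)-Y(\lambda)=\pm2$. Put

$$u=\big\lceil\sqrt{2rb}/g\big\rceil,\qquad v=2gu .$$

Then $v\ge2\sqrt{2rb}\ge b$, and (3) gives $16Eu\le r/2$. By Hoeffding's inequality, a given bundle satisfies

$$|Y(\lambda)-\lambda v/u|\le v/2\quad\text{for all }\lambda\tag{4}$$

except with probability $2(r+1)e^{-b}$.

Call a cell *good* if (4) holds for all its bundles and no block has noise in the exceptional set of Lemma 1. A cell fails to be good with probability at most $b^{O(1)}2^{-b^{0.49}}$. In a good cell, the data rows and the bundles at levels $0$ and $u$ together contribute at most

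$$b+\tfrac32Ev<2Ev\tag{5}$$

in absolute value to any stability.

The basic operation moves one spin while the rest of $V$ stays in place. A *step* with target $i\in V$ is a choice of signs of the following form:

- The hold bundles containing $i$ are at level $u$, and the other hold bundles are at level $16Eu$.
- At most three working bundles, all containing $i$, are *active*, with levels in $[-4Eu,4Eu]$. The other working bundles are at level $0$.
- The data rows have arbitrary signs.

**Lemma 2.** *Suppose that all hold products of a good cell equal $+1$ when a step begins. If the stability of the target is nonnegative, no spin flips. Otherwise, in any order of updates, the target flips once, then each keeper of its hold products flips once, and nothing else moves. In the resulting local minimum all hold products equal $+1$.*

*Proof.* As long as only $i$ and the keepers of its hold products have flipped, the hold products not containing $i$ equal $+1$. Their keepers are therefore stable. Every $j\in V\setminus\{i\}$ lies in one of these products, so by (4) and (5) its stability is at least

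$$(16E-\tfrac12)v-3(4E+\tfrac12)v-2Ev=(2E-2)v>0 .$$

Since $Y(u)>0$, each remaining keeper is unstable exactly when its product is $-1$. Hence only $i$ can move first. If it does, its stability becomes positive, and the subsequent keeper flips increase it further. ∎

Steps, each run to its local minimum, give three kinds of instruction.

(i) *Gates.* Make one or three bundles active, at levels $\pm4Eu$. Their contribution to the local field of the target is $4Ev$ times an odd integer, with error at most $3v/2$. By (5), the target takes the sign of that integer. This gives

$$\rho_\alpha\leftarrow\pm1,\qquad \rho_\alpha\leftarrow\rho_\beta,\qquad \rho_\alpha\leftarrow\operatorname{sign}(1-\rho_\beta-\rho_\gamma),\qquad p\leftarrow P .$$

The third instruction is a NAND gate, so the registers can evaluate any circuit that fits in them.

(ii) *Writing.* A step whose target is a data spin $i$, with the bundle $pP$ at level $4Eu$, ends with $P=p$. Precede it by $p\leftarrow P$ and then $p\leftarrow p\rho_\alpha$, the latter computed by gates. The net effect on the data is $S_i\leftarrow S_i\rho_\alpha$.

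(iii) *Reading.* We show how to place $\sigma_a=J_a\chi_a(S)$ in a register, for any data row $a$. Choose a data spin $i$ in that row. To make the *probe* $(\lambda,\pm)$, set $p\leftarrow P$ and store a copy of $p$. Then run a step with target $i$, with the bundle $pP$ at level $\lambda$, sign $\pm$ on row $a$, and sign $+$ on the other data rows. Setting $p\leftarrow P$ again and comparing with the copy shows whether $i$ flipped. If it did, (ii) undoes the flip.

Each probing step therefore starts with the same data spins, and with $pP$ and all hold products equal to $+1$. No other bundle contains $i$, so its initial stability is

$$F_\pm(\lambda)=F_0+Y(\lambda)\pm\sigma_a .$$

Here $Y$ is the coupling of the bundle $pP$, and $F_0$ is the same for all the probes.

By (4) and (5), $F_+$ is positive at $\lambda=4Eu$ and negative at $\lambda=-4Eu$. It is an integer that changes by $\pm2$ between consecutive levels, so it equals $0$ or $1$ at some level. Since $F_-=F_+-2\sigma_a$,

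$$\sigma_a=+1\iff F_+(\lambda)\ge0>F_-(\lambda)\ \text{ for some }|\lambda|\le4Eu .$$

By Lemma 2, the condition on the right says that probe $(\lambda,-)$ flips $i$ and probe $(\lambda,+)$ does not. We run all the probes and accumulate this condition in one register. The reading is exact even though the bundles are noisy, because the same noise enters both probes.

The full schedule is a sequence of *phases*, each with constant signs. In the first phase all hold bundles are at level $16Eu$, all working bundles are at level $0$, and the data rows have sign $+1$. The remaining phases are steps. For each block in turn they read all the $\sigma_a$, evaluate the circuit of Lemma 1, and multiply each data spin by the corresponding output. Finally they set every register to $+1$. There are $T=b^{O(1)}$ phases, and after the last one all signs are set to $+1$ permanently.

Call a time interval a *round* if every spin of the cell is updated in it.

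**Lemma 3.** *If every phase contains $M_c$ disjoint rounds, a good cell passes from any initial state to the all-$(+1)$ state and stays there.*

*Proof.* During a phase the energy of the cell lies in $[-M_c,M_c]$, and each flip lowers it by at least $2$. A round that starts away from a local minimum contains a flip. Each phase therefore ends in a local minimum.

At the end of the first phase the keepers are stable, so all hold products equal $+1$. Lemma 2 then applies to every step in turn.

When a block is read, its $\sigma_a$ form, in Boolean notation, the word $Bx+e$. Here $x$ marks the wrong data spins of the block and $e$ is its noise. The circuit returns $x$, and (ii) corrects exactly those spins. At the end all spins of $V$ equal $+1$. So do the keepers, because the hold products equal $+1$.

With all signs positive, every bundle has $Y(r/2)>b$. Every spin lies in a bundle and in at most $b$ data rows, so this state is stable. ∎

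Independent copies of the cell already prove the Corollary. Their rate is at least $k/(b+1)\ge R_c-\varepsilon$. For sequential updates, give each phase $M_c$ sweeps. For random updates, give it the time $bM_c$; a spin misses an interval of length $b$ with probability $e^{-b}$. In both cases a cell fails with probability at most $b^{O(1)}2^{-b^{0.49}}\le\varepsilon$.

To prove Theorem 1 we must make the system generate the signs by itself. Put

$$\ell=2bM_c,\quad Z=T\ell,\quad \zeta=bZ,\quad m=\zeta^{15},\quad n=m+Z,\quad r'=\lceil32n^2b/g^2\rceil .$$

A *unit* consists of $Q\ge nr'$ cells and a chain of spins $c_1,\dots,c_n$. With the convention $c_0=1$, the bond $c_{j-1}c_j$ is transmitted $r'$ times, each copy with strength $(n+1-j)W$, where $W=QM_c$.

The chain is joined to the cells as follows. Let $\theta_a(\phi)$ be the sign required of row $a$ in phase $\phi$, and set $\theta_a(T+1)=1$. For $1\le\phi\le T$, include the spin $c_{m+\phi\ell}$ in row $a$ exactly when $\theta_a(\phi)\ne\theta_a(\phi+1)$. Suppose that $c_{m+\psi\ell}$ equals $+1$ for $\psi<\phi$ and $-1$ for $\psi\ge\phi$. The product of the chain spins in row $a$ then telescopes to $\theta_a(\phi)$. A single domain wall moving from $m$ to $n$ thus produces the whole schedule, including the final positive signs.

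Except with probability $2ne^{-b}$, the $r'$ received couplings of every bond sum to $gr'$ within $\sqrt{2r'b}\le gr'/(4n)$. The total coupling of bond $j$ is then positive, and exceeds that of bond $j+1$ by at least

$$W\Big(gr'-2n\,\frac{gr'}{4n}\Big)=\frac{Wgr'}2>W .$$

The cells contribute at most $W$ to the field on a chain spin. Whatever the cells do, an update of $c_j$ therefore sets $c_j\leftarrow c_{j-1}$. The next lemma shows that this rule produces the required wall from a random start.

**Lemma 4.** *Let the chain follow the rule $c_j\leftarrow c_{j-1}$ from a uniformly random state. With probability $1-O(b^{-2})$, the spin $c_m$ changes for the last time at a moment $\tau_0\le2m$, it changes to $+1$, and at that moment $c_{m+1}=\dots=c_n=-1$. Moreover $c_1,\dots,c_m$ all equal $+1$ from time $2m$ on.*

*Proof.* We use the duality of the voter model with coalescing walks [17]. Extend the chain to all sites $j\le0$, with initial value $+1$ there. Tracing the copies backwards from site $j$ at time $\tau$ gives a walk that steps left at rate one. Its endpoint, the *ancestor*, determines the value of $c_j$. Different walks are independent until they meet, and they never cross. The ancestor $X(\tau)$ of site $m$ is nonincreasing in $\tau$, and $m-X(\tau)$ is Poisson with mean $\tau$.

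Let $I=[m-\zeta^{10},m+\zeta^{10}]$. By Chebyshev's inequality, $X(m+\zeta^{10})\le0$ except with probability $2\zeta^{-5}$. In that case $c_1,\dots,c_m$ equal $+1$ from the end of $I$ on.

Next consider the times $m-\nu\zeta^9$ for $\nu=1,\dots,\zeta$. Again by Chebyshev's inequality,

$$|X(m-\nu\zeta^9)-\nu\zeta^9|<\zeta^9/2\quad\text{for all these }\nu,$$

except with probability $4\zeta^{-2}$. The ancestors are then distinct positive sites, whose initial values are independent of the update times. One of these values is $-1$, except with probability $2^{-\zeta}$. Hence the last change of $c_m$ occurs in $I$ and is from $-1$ to $+1$.

It remains to exclude a change of $c_m$ during $I$ at which $c_m,\dots,c_n$ are not all equal just beforehand. Such a change requires the sites $m-1$, $m$ and $n$ to have three distinct ancestors. Let $d_1,d_2$ be the gaps between the three backward walks, initially $1$ and $Z$. Until two walks meet, the drift of $d_1d_2$ is

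$$d_2+\big[(d_1-1)(d_2+1)-d_1d_2\big]-d_1=-1 .$$

By optional stopping, the mean time to the first meeting is at most $Z$. The three ancestors at time $\tau$ are therefore distinct with probability at most $Z/\tau$. Since site $m$ is updated at rate one, the expected number of the unwanted changes is at most

$$\int_I\frac Z\tau\,d\tau\le\frac{4Z}{\zeta^5}\le\frac4{\zeta^4}.$$

Adding the four error terms and using $\zeta\ge b$ proves the lemma. ∎

*Proof of Theorem 1.* On the event of Lemma 4, a single wall crosses the sites $m+1,\dots,n$ after time $\tau_0$, and leaves $+1$ behind it. The time $\tau_0$ depends only on the initial values and update times of sites $j\le m$. The waiting times of the wall are therefore independent exponential variables of mean one.

Each phase lasts for $\ell$ such waiting times. By Chernoff's bound, its duration lies in $[\ell/2,2\ell]$ except with probability $2e^{-\ell/6}$. It then contains $M_c$ disjoint intervals of length $b$. The update times of the cell spins are independent of the chain, so a given cell spin misses a given interval with probability $e^{-b}$.

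Lemma 3 allows any state of the cells at time $\tau_0$. A union bound now shows that the whole unit equals the message from time $2m+2Z=2n$ on, except with probability

$$O(b^{-2})+Q\,b^{O(1)}\,2^{-b^{0.49}} .\tag{6}$$

Take $Q=nr'$. The size of the unit, its strengths and the time $2n$ are then all $b^{O(1)}=\varepsilon^{-O(1)}$, and (6) is at most $1/b\le\varepsilon$. The unit has at least $QLk$ spins and at most $QL(b+2)$ rows, so

$$R\ge\frac k{b+2}\ge\frac kb-\frac2b\ge R_c-\varepsilon .$$

Only the $Q$ chain rows have strength different from one, and they form a fraction at most $1/L\le\varepsilon$ of all rows. Let $N_0$ be the number of spins in a unit, and take $N/N_0$ independent units. Each fails with probability at most $\varepsilon$, which gives (c). ∎

Physically, the chain is a reservoir of energy. A change of signs may lift a cell out of its local minimum, but the accompanying move of the wall releases more energy than this costs. The total energy falls at every flip.

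We now turn to equal strengths. In that case each flip reduces the number of violated rows by at least one, so a state of low energy has only a short way to descend. If all local minima were close to the message, this would make decoding too robust to be compatible with a rate near capacity. The last part of the proof is a version of the area argument for extrinsic information [18,19].

*Proof of Theorem 2.* We will choose $\eta$ small in terms of $f$, then $c\le\eta$ small in terms of $\eta$ and $f$, and then $N$ large. Suppose that the stated event has probability less than $c$. By the gauge symmetry this probability is the same for all messages, so let $\mathbf s$ be uniform, and let $\mathbf y$ be the received word.

A decoder that outputs a local minimum has bit error probability at most $2c$. Fano's inequality gives

$$N[1-H_2(2c)]\le I(\mathbf s;\mathbf y)\le MR_c .\tag{7}$$

For small $c$ we therefore have $N\le M\le2N/R_c$.

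Let $U(S)$ be the number of violated rows, so that $\mathcal H=2U-M$. Let $d(S)$ be the number of places in which the codewords of $S$ and $\mathbf s$ differ. In the gauge above, $U(S)-U(\mathbf s)$ is a sum of $d(S)$ of the couplings $J_a$. Hoeffding's lemma gives $\mathbb E\,e^{-(g/2)(J_a-g/2)}\le1$. The sum is thus below $gd(S)/2-x$ with probability at most $e^{-gx/2}$.

For $\delta\le1/2$, at most $e^{MH_2(\delta)}$ states lie within distance $\delta N$ of $\mathbf s$. Except with probability $e^{-MH_2(\delta)}$, all of them satisfy

$$U(S)-U(\mathbf s)\ge\frac g2\,d(S)-\frac4g\,MH_2(\delta).\tag{8}$$

We use (8) with $\delta=c$ and with $\delta=7\eta/R_c$. We also erase each received bit independently with probability $\eta$. Except with probability $2\eta$, both instances of (8) hold, at most $2\eta M$ bits are erased, and all local minima lie within $cN$ of $\mathbf s$. Assume these events.

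The ground state is a local minimum, so (8) with $\delta=c$ gives $\min U\ge U(\mathbf s)-\eta M$ for small $c$. Let $\hat S$ minimize the number of violated rows among those not erased. Then $U(\hat S)\le U(\mathbf s)+2\eta M$. Descent from $\hat S$ in the full Hamiltonian therefore stops after at most $3\eta M$ flips, at a state within $cN$ of $\mathbf s$. Hence $\hat S$ lies within $7\eta N/R_c$ of $\mathbf s$, and the second instance of (8) bounds $d(\hat S)$. Including the exceptional events,

$$\frac{\mathbb E\,d(\hat S)}M\le\gamma:=\frac{4\eta}g+\frac{8H_2(7\eta/R_c)}{g^2}+2\eta .$$

Note that $\gamma\to0$ as $\eta\to0$.

Let $\mathbf y^a$ be the partly erased word with position $a$ omitted. Estimate $t_a$ from $\mathbf y^a$ by inserting an unerased $0$ at position $a$ and encoding the resulting $\hat S$. Given $\mathbf s$ and $\mathbf y^a$, the true observation at $a$ is an unerased $0$ with probability at least $(1-\eta)f\ge f/2$. The error probability of this estimate, averaged over $a$, is thus at most $2\gamma/f$.

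Choose $\eta$ so that $2\gamma/f\le1/2$ and $H_2(2\gamma/f)\le R_c/2$. Fano's inequality and the concavity of $H_2$ give

$$\sum_aH(t_a\mid\mathbf y^a)\le MR_c/2 .$$

Finally apply the chain rule, revealing first the unerased bits and then the erased ones. Each unerased bit carries at most $R_c$ bits of information. An erased bit $a$ adds at most the entropy of $t_a$ given the unerased bits. Therefore

$$I(\mathbf s;\mathbf y)\le(1-\eta)MR_c+\eta\sum_aH(t_a\mid\mathbf y^a)\le(1-\eta/2)MR_c .$$

With (7) this gives $(R_c-c)[1-H_2(2c)]\le(1-\eta/2)R_c$, which is false for small $c$. ∎

In summary, a cascade driven by two-spin interactions gives a Sourlas code a basin of attraction containing almost every state, and a final overlap arbitrarily close to one, at any rate below capacity. Three further points deserve mention.

1) The whole message can be recovered exactly. Use a single unit, let $Q\to\infty$, and take $b$ of order $(\log Q)^3$. Then (6) tends to zero and the decoding time is polylogarithmic in $N$. The connectivities and strengths of the chain are no longer bounded in this version.

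2) The exponent $\kappa$ is large, and the codes are not meant to compete with message-passing decoders at practical lengths. The result concerns the rates that energy descent can reach.

3) Theorem 1 uses unequal strengths on the chain, and the Corollary reverses interactions instead of only switching them on. Theorem 2 rules out decoding from *every* state with a fixed Hamiltonian of equal strengths. Whether such a Hamiltonian can reach capacity from a *random* state remains open.

---

[1] C. E. Shannon, Bell Syst. Tech. J. **27**, 379 and 623 (1948).

[2] A. Barg and G. Zémor, IEEE Trans. Inf. Theory **48**, 1725 (2002).

[3] E. Arıkan, IEEE Trans. Inf. Theory **55**, 3051 (2009).

[4] V. Guruswami and P. Xia, *Polar codes: speed of polarization and polynomial gap to capacity*, arXiv:1304.4321.

[5] S. Kudekar, T. Richardson and R. Urbanke, *Spatially coupled ensembles universally achieve capacity under belief propagation*, arXiv:1201.2999.

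[6] S. Kudekar and R. Urbanke, *Degree scaling near capacity for uncoupled LDPC ensembles under belief propagation*, arXiv:2612.39978.

[7] S. Kumar, A. J. Young, N. Macris and H. D. Pfister, *Threshold saturation for spatially-coupled LDPC and LDGM codes on BMS channels*, arXiv:1309.7543.

[8] M. Sipser and D. A. Spielman, IEEE Trans. Inf. Theory **42**, 1710 (1996).

[9] D. A. Spielman, IEEE Trans. Inf. Theory **42**, 1723 (1996).

[10] R. Vicente, D. Saad and Y. Kabashima, *Finite-connectivity systems as error-correcting codes*, cond-mat/9904342.

[11] S. Franz, M. Leone, A. Montanari and F. Ricci-Tersenghi, Phys. Rev. E **66**, 046120 (2002).

[12] B. Placke, G. M. Sommers, N. P. Breuckmann, T. Rakovszky and V. Khemani, *Expansion creates spin-glass order in finite-connectivity models*, arXiv:2507.13342.

[13] I. Kanter and D. Saad, *Cascading parity-check error-correcting codes*, Phys. Rev. E **61**, 2137 (2000).

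[14] N. Sourlas, Nature **339**, 693 (1989).

[15] P. Orponen, Neural Comput. **8**, 403 (1996).

[16] J. Šíma and P. Orponen, Neural Comput. **15**, 693 (2003).

[17] R. A. Holley and T. M. Liggett, Ann. Probab. **3**, 643 (1975).

[18] M. Peleg, A. Sanderovich and S. Shamai, *On extrinsic information of good codes operating over discrete memoryless channels*, cs/0504028.

[19] C. Méasson, A. Montanari, T. Richardson and R. Urbanke, *The generalized area theorem and some of its consequences*, cs/0511039.
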